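\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\def\iA{\mathfrak A}
\def\iB{\mathfrak B}
\def\iC{\mathfrak C}
\def\iF{\mathcal F}
\def\iI{\mathcal I}
\def\iL{\mathcal L}
\def\iM{\mathcal M}
\def\iN{\mathcal N}
\def\iS{\mathcal S}
\def\N{\mathbb N}
\def\n{{}^{(n)}}
\def\PN{\mathcal P(\N)/\mathrm{Fin}}

\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
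\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Algebras with few invariant operator ranges]
      {Operator algebras with few\\ invariant operator ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Rosenthal and Troitsky proved that the invariant linear subspaces of
  a norm-closed strictly semi-transitive algebra are all closed. We
  characterize the norm-closed algebras on a Banach space for which
  this conclusion holds. Either every invariant linear subspace is
  closed and finitely generated, or there is a Cantor set of vectors
  none of which lies in the invariant linear subspace generated by the
  others. We also show that a unital norm-closed algebra on a Hilbert
  space, or on $L_p$ with $1<p<\infty$, is strictly semi-transitive as
  soon as its invariant operator ranges are totally ordered. This is
  false on $\ell_p$ for $2<p<\infty$. The corresponding density theorem,
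  however, holds on every complex Banach space: a transitive algebra
  which is not WOT-dense has continuum many pairwise incomparable
  invariant injective operator ranges.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $X$ is a non-zero Banach space over $\mathbb R$ or
$\mathbb C$ with closed unit ball $B_X$, and $\iA$ is a subalgebra of
the algebra $\iL(X)$ of bounded operators. Linear subspaces are not
assumed to be closed; the closed invariant ones form the lattice
$\Lat\iA$. We call $\iA$ \term{transitive} if $\iA x$ is dense for
each $x\neq0$, and \term{strictly transitive} if $\iA x=X$ for each
$x\neq 0$. A set $\iS\subseteq\iL(X)$ is \term{strictly
semi-transitive} if, of any two non-zero vectors, one is the image of
the other under a member of~$\iS$. For a unital algebra this says that
the invariant linear subspaces form a chain. Following \cite{RT}, an
\term{operator range of order $n$} is the range of a bounded operator
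from a closed subspace of $X^n$ into~$X$. It is \term{injective} if the
operator can be taken one-to-one. The unqualified term \term{operator
range} means one of some finite order.

The main theorem of Rosenthal and Troitsky \cite{RT} states that if
$\iA$ is norm-closed and strictly semi-transitive, then all its
invariant linear subspaces are closed and $\Lat\iA$ is well ordered by
reverse inclusion. They deduce that, over $\mathbb C$, a transitive
strictly semi-transitive algebra is WOT-dense in $\iL(X)$. By a
separate argument they extend a theorem of Foia\c{s} \cite{Foias} to
complex Banach spaces: an algebra with no non-trivial invariant
injective operator range is WOT-dense. For CSL-algebras, automatic
closure of invariant linear subspaces was characterized in
\cite{Hop,DHP}. Semi-transitive semigroups, spaces and rings were
studied later in \cite{BGMRT,RadT}. On Hilbert space, Radjavi
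\cite{Rad} obtained density from the existence of a dense invariant
operator range contained in all the non-zero ones; see also
\cite{NRRR}. Transitivity alone does not imply density, by \cite{Read}
on $\ell_1$ and by the recent preprint \cite{OAI} on Hilbert space.

In Section~\ref{sec:structure} we replace strict semi-transitivity by
a necessary and sufficient condition. Call a set $P\subseteq X$
\term{independent} for $\iS$ if no $x\in P$ belongs to the smallest
$\iS$-invariant linear subspace containing $P\setminus\{x\}$. A
strictly semi-transitive set admits no independent pair.
Theorem~\ref{t:main} shows that all invariant linear subspaces of a
norm-closed algebra are closed if and only if the algebra admits no
independent Cantor set. It also shows that closedness need only be
tested on a small class of subspaces, which we call local ranges. On
Hilbert space and on $L_p$ these are precisely the operator ranges. It
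follows that on these spaces a unital norm-closed algebra is strictly
semi-transitive if and only if its invariant operator ranges form a
chain (Corollary~\ref{c:hilbert}). We also give a version for
arbitrary sets of operators (Theorem~\ref{t:sets}), and we determine
when a strictly semi-transitive algebra is WOT-dense in its nest
algebra (Proposition~\ref{p:nest}).

One would like a chain of invariant operator ranges to suffice on
every Banach space. Example~\ref{e:lp} shows that it does not.
Nevertheless, the density theorem does hold in this generality. We
prove in Section~\ref{sec:density} that a transitive algebra on a
complex Banach space is WOT-dense unless it has continuum many
pairwise incomparable invariant injective operator ranges. This
contains both density theorems of \cite{RT}. Results of \cite{RT} are
quoted with the numbering of its arXiv version.

\section{Preliminaries}

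We shall use the following form of the Open Mapping Theorem several
times; see \cite[Lemma~2.1 and Remark~2.2]{RT}.

\begin{lemma}\label{l:open}
  Let $J\colon Z\to Y$ be a bounded operator between Banach spaces. If
  $B_Y\subseteq CJ(B_Z)+\frac12B_Y$ for some $C>0$, in particular if
  $\overline{J(B_Z)}$ has an interior point, then $J$ is onto.
\end{lemma}

For unital $\iA$, an invariant linear subspace is \term{finitely
generated} if it has the form $\iA y_1+\dots+\iA y_m$. The next lemma
is a standard fact about Noetherian Banach modules, going back to
Grauert and Remmert; compare \cite{ST}.

\begin{lemma}\label{l:fg}
  Let $\iA$ be unital and norm-closed. If every member of $\Lat\iA$ is
  finitely generated, then every invariant linear subspace is closed.
\end{lemma}

\begin{proof}
  Let $E$ be invariant and write
  $Y=\overline E=\iA y_1+\dots+\iA y_m$. There is $C>0$ such that each
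  $y\in B_Y$ equals $\sum A_iy_i$ with $A_i\in\iA$ and
  $\sum\norm{A_i}\leq C$. Take $e_i\in E$ with
  $\norm{e_i-y_i}\leq1/(2C)$. Then $\norm{y-\sum A_ie_i}\leq\frac12$.
  By Lemma~\ref{l:open} the map $(A_i)\mapsto\sum A_ie_i$ takes
  $\iA^m$ onto $Y$, so $E=Y$.
\end{proof}

Fix $p\in(1,\infty)$. Any value will do, but we take $p=2$ when $X$ is
a Hilbert space and the matching value when $X=L_p[0,1]$. Let $\iF(X)$
be the class of Banach spaces which are finitely representable in
$\ell_p(X)$. It contains $X$, and it is stable under passing to closed
subspaces, ultrapowers and countable $\ell_p$-sums. We refer to
\cite{Hei} for ultrapowers and finite representability.

\begin{definition}
  A \term{Banach range} in $X$ is a subspace $J(Z)$, where $Z$ is a
  Banach space and $J\colon Z\to X$ is bounded. It is a \term{local
  range} if $Z$ can be chosen in $\iF(X)$.
\end{definition}

Thus closed subspaces are operator ranges, operator ranges are local
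ranges, and local ranges are Banach ranges.

\begin{proposition}\label{p:classical}
  If $X$ is a Hilbert space, then every local range is the range of a
  member of $\iL(X)$. If $X=L_p[0,1]$, then every local range is an
  operator range of order one.
\end{proposition}

\begin{proof}
  Let $Z\in\iF(X)$ and let $J\colon Z\to X$ be bounded. In the first
  case $Z$ is a Hilbert space, and $J$ has the same range as
  $(JJ^*)^{1/2}$. In the second case $Z$ is a subspace of some
  $L_p(\mu)$. The reflexive space $Z/\Null J$ injects into $X$, so the
  image of $X^*$ is dense in its dual. Hence $Z/\Null J$ is separable.
  By Lemma~\ref{l:open}, some separable closed subspace $Z_0\subseteq Z$
  satisfies $J(Z_0)=J(Z)$. Finally, $Z_0$ embeds in $L_p[0,1]$.
\end{proof}

Our last preliminary is a routine substitute for the fact that every
bounded functional on a $C^*$-algebra is a coefficient of a
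representation.

\begin{lemma}\label{l:rep}
  Let $\varepsilon>0$ and let $\varphi\in\iA^*$ satisfy
  $\norm\varphi\leq\varepsilon^2$. Then there are $V\in\iF(X)$, a
  contractive homomorphism $\pi\colon\iA\to\iL(V)$, and $\xi\in V$,
  $\eta\in V^*$ of norm at most $\varepsilon$, such that
  $\varphi(A)=\eta(\pi(A)\xi)$ for all $A\in\iA$.
\end{lemma}

\begin{proof}
  We may take $\varepsilon=1$. Let $A^{(\infty)}$ denote $A$ acting
  coordinatewise on $\ell_p(X)$. Let $\Omega$ be the set of functionals
  $A\mapsto\eta(A^{(\infty)}\xi)$, with $\xi$ and $\eta$ in the unit
  balls of $\ell_p(X)$ and its dual. This set is balanced and norms
  $\iA$. It is also convex: identify $\ell_p(X)$ with
  $\ell_p(X)\oplus_p\ell_p(X)$ and use the pairs
  $(t^{1/p}\xi,(1-t)^{1/p}\xi')$ and $(t^{1/q}\eta,(1-t)^{1/q}\eta')$,
  where $1/p+1/q=1$. By the Bipolar Theorem, $\varphi$ is the
  weak$^*$ limit of a net in $\Omega$, given by pairs
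  $(\xi_\alpha,\eta_\alpha)$. Let $V$ be the ultrapower of $\ell_p(X)$
  along an ultrafilter containing the tails of this net. Take for
  $\pi(A)$ the ultrapower of $A^{(\infty)}$, and let $\xi$ and $\eta$
  be represented by $(\xi_\alpha)$ and $(\eta_\alpha)$.
\end{proof}

\section{The structure of algebras with few invariant ranges}
\label{sec:structure}

We begin by showing that one non-closed invariant range produces a
great many. The tool is Peetre's $K$-functional \cite{BL}. The idea of
obtaining new invariant ranges by interpolation goes back to
Foia\c{s} \cite{Foias}. The construction also extends the method by
which two incomparable subspaces are found in \cite{Hop} and two
incomparable vectors in \cite[Lemma~3.4]{RT}.

\begin{lemma}\label{l:many}
  Let $E$ be a Banach range in $X$ which is not closed. Then there are
  Banach ranges $E_S$ and vectors $x_S$, indexed by the subsets $S$ of
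  $\N$, with the following properties.
  \begin{enumerate}
  \item\label{i:inv} Every operator in $\iL(X)$ which leaves $E$
    invariant leaves each $E_S$ invariant. If $E$ is local, so is each
    $E_S$.
  \item\label{i:order} $x_S\in E_{S'}$ $\iff$ $E_S\subseteq E_{S'}$
    $\iff$ $S\setminus S'$ is finite.
  \end{enumerate}
  Moreover, $X$ contains a homeomorphic copy of the Cantor set which
  is independent for the set of all operators leaving $E$ invariant.
\end{lemma}

\begin{proof}
  Write $E=J(Z)$ and $Y=\overline E$. For $t>0$ and $x\in Y$ put
  \[
    K(t,x)=\inf\bigl\{\norm{x-Jz}+t\norm z\;\big|\; z\in Z\bigr\}.
  \]
  Each $K(t,\cdot)$ is a seminorm dominated by the norm. Since $E$ is
  dense in $Y$, we have $K(t,x)\to0$ as $t\to0$. For every $t$ there
  is $u\in B_Y$ with $K(t,u)\geq\frac12$, since otherwise
  Lemma~\ref{l:open} would give $E=Y$.

  Let $c_k=4^{-k^2}$ for $k\geq1$. By the last two observations we can
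  choose, inductively, first $t_k>0$ and then $u_k\in B_Y$ so that
  \[
    K(t_k,u_j)\leq c_{k+1}\quad(j<k),\qquad K(t_k,u_k)\geq\tfrac12.
  \]
  Define
  \[
    x_S=\sum_{k\in S}c_ku_k,\qquad
    E_S=\Bigl\{x\in Y\;\Big|\;
      \sum_{k\notin S}\bigl(K(t_k,x)/c_k\bigr)^p<\infty\Bigr\}.
  \]

  Consider the closed subspace of
  $Y\oplus_p\ell_p(Y)\oplus_p\ell_p(Z)$ formed by the triples
  $(x,(y_k),(z_k))$ such that $x=c_k(y_k+t_k^{-1}Jz_k)$ for all
  $k\notin S$. For fixed $x$ and $k$, the infimum of
  $\norm{y_k}+\norm{z_k}$ over the solutions of this equation is
  $K(t_k,x)/c_k$. Hence the first coordinate maps this subspace onto
  $E_S$. So $E_S$ is a Banach range, and it is local if $Z\in\iF(X)$.
  If $A\in\iL(X)$ leaves $E$ invariant, then by the Closed Graph
  Theorem $A$ is bounded for the norm which $E$ inherits from
  $Z/\Null J$. Therefore $K(t,Ax)\leq CK(t,x)$ with $C$ independent of
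  $t$ and $x$. This proves~(\ref{i:inv}).

  For every $k$ we have
  \[
    \sum_{j\neq k}c_jK(t_k,u_j)
    \leq c_{k+1}\sum_{j<k}c_j+\sum_{j>k}c_j\leq3c_{k+1}.
  \]
  Since $c_{k+1}/c_k=4^{-2k-1}$, it follows that
  \begin{equation}\label{eq:K}
    \frac{K(t_k,x_S)}{c_k}\leq3\cdot4^{-2k-1}\quad(k\notin S),\qquad
    \frac{K(t_k,x_S)}{c_k}\geq\frac14\quad(k\in S).
  \end{equation}
  The first estimate gives $x_S\in E_S$. The second gives
  $x_S\notin E_{S'}$ when $S\setminus S'$ is infinite. If
  $S\setminus S'$ is finite, then $E_S\subseteq E_{S'}$ by definition.
  This proves~(\ref{i:order}).

  Finally, identify $\N$ with the nodes of the binary tree, and let $P$
  consist of the vectors $x_S$ where $S$ is an infinite branch. The map
  $S\mapsto x_S$ is continuous for the product topology and is
  one-to-one by~(\ref{eq:K}), so $P$ is a Cantor set. Let
  $S,S_1,\dots,S_m$ be distinct branches and $S'=S_1\cup\dots\cup S_m$.
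  The invariant subspace $E_{S'}$ contains every $x_{S_i}$ but not
  $x_S$. Hence $P$ is independent.
\end{proof}

The second lemma shows that local ranges detect every failure of
automatic closure, although orbits need not be local ranges. On
Hilbert space, invariant ranges arising from representations were
studied in \cite{Foias,Mat}.

\begin{lemma}\label{l:detect}
  Let $\iA$ be unital and norm-closed, and suppose that all its
  invariant local ranges are closed. Then every member of $\Lat\iA$ is
  finitely generated.
\end{lemma}

\begin{proof}
  We first show that every sequence
  $X_1\subseteq X_2\subseteq\dots$ in $\Lat\iA$ is eventually constant.
  Let $Y$ be the closure of its union, and put
  \[
    Z=\bigl\{(x,(z_k))\in Y\oplus_p\ell_p(Y)\;\big|\;
      x-2^{-k}z_k\in X_k\text{ for all }k\bigr\}.
  \]
  This closed subspace is invariant under the coordinatewise action of
  $\iA$, so its projection $E$ to the first coordinate is an invariant
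  local range. If $x\in X_m$, then taking $z_k=2^kx$ for $k<m$ and
  $z_k=0$ for $k\geq m$ shows that $x\in E$. Thus $E$ is dense in $Y$,
  and $E=Y$ by hypothesis. The Open Mapping Theorem now gives $C$ with
  $\dist(x,X_k)\leq C2^{-k}\norm x$ for all $x\in Y$ and all $k$. Hence
  $X_k=Y$ as soon as $C2^{-k}<1$.

  Now let $Y\in\Lat\iA$ be arbitrary. By the first part, there are
  $y_1,\dots,y_m\in Y$ such that the operator
  \[
    \Phi\colon\iA^m\to Y,\qquad\Phi(A_1,\dots,A_m)=\sum_iA_iy_i,
  \]
  has dense range. Suppose that $\Phi$ is not onto. Then $\Phi^*$ is not
  bounded below. So there are norm-one functionals $f_k\in Y^*$ such
  that $A\mapsto f_k(Ay_i)$ has norm at most $4^{-k}$ on $\iA$ for each
  $i\leq m$. By Lemma~\ref{l:rep} we may write
  \[
    f_k(Ay_i)=\eta_{ki}\bigl(\pi_{ki}(A)\xi_{ki}\bigr),\qquad
    \norm{\xi_{ki}},\,\norm{\eta_{ki}}\leq2^{-k},
  \]
  where $\pi_{ki}$ is a contractive representation on some
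  $V_{ki}\in\iF(X)$. Let $V$ be the $\ell_p$-sum of the spaces
  $V_{ki}$. Let $Z'$ be the closure in $Y\oplus_pV$ of the set of vectors
  \[
    \Bigl(\sum_iA_iy_i,\ \bigl(\pi_{ki}(A_i)\xi_{ki}\bigr)_{k,i}\Bigr),
    \qquad A_1,\dots,A_m\in\iA.
  \]
  For $A\in\iA$, the operator $A\oplus\bigoplus\pi_{ki}(A)$ leaves $Z'$
  invariant. Hence the range of the first coordinate map
  $J\colon Z'\to Y$ is an invariant local range. It contains the range
  of $\Phi$, so by hypothesis $J$ is onto.

  On the other hand, the identity $f_k(y)=\sum_i\eta_{ki}(v_{ki})$ holds
  for the vectors $(y,(v_{ki}))$ displayed above, and so on all of
  $Z'$. Thus $\norm{J^*f_k}\leq m2^{-k}$, which is impossible for a
  surjection. Therefore $\Phi$ is onto.
\end{proof}

We can now prove the main theorem. As usual, $\PN$ denotes the subsets
of $\N$ modulo finite sets, ordered by inclusion. Assuming a unit is
harmless, because adjoining $I$ affects neither norm-closedness nor
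the invariant linear subspaces.

\begin{theorem}\label{t:main}
  For a unital norm-closed algebra $\iA$ on a real or complex Banach
  space, the following conditions are equivalent.
  \begin{enumerate}
  \item\label{m:closed} Every invariant linear subspace is closed.
  \item\label{m:fg} Every invariant linear subspace is finitely
    generated; that is, these subspaces satisfy the ascending chain
    condition.
  \item\label{m:inf} There is no infinite independent set.
  \item\label{m:cantor} There is no independent Cantor set.
  \item\label{m:local} Every invariant local range is closed.
  \item\label{m:PN} The invariant local ranges, ordered by inclusion,
    contain no copy of $\PN$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The implications (\ref{m:closed})$\Rightarrow$(\ref{m:local}) and
  (\ref{m:inf})$\Rightarrow$(\ref{m:cantor}) are immediate.
  Lemmas~\ref{l:detect} and~\ref{l:fg} show that (\ref{m:local})
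  implies both (\ref{m:closed}) and~(\ref{m:fg}). An infinite
  independent set, or a copy of $\PN$, yields a strictly increasing
  sequence of invariant linear subspaces. So (\ref{m:fg}) implies
  (\ref{m:inf}) and~(\ref{m:PN}). Finally, if (\ref{m:local}) fails, then
  (\ref{m:cantor}) and~(\ref{m:PN}) both fail by Lemma~\ref{l:many}.
\end{proof}

\begin{remark}
  The ordered set $\PN$ contains an antichain of cardinality continuum
  and a strictly decreasing sequence. So the conditions of the theorem
  hold whenever the invariant local ranges have no antichain of
  cardinality continuum. They also hold whenever these ranges satisfy
  the \emph{descending} chain condition, and in that case $X$ has a
  finite composition series.
\end{remark}

Next we remove all algebraic and topological assumptions on the
operators.

\begin{theorem}\label{t:sets}
  Let $\iS$ be any subset of $\iL(X)$ which admits no independent
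  Cantor set, for instance a strictly semi-transitive set. Then every
  $\iS$-invariant Banach range is closed, and $\Lat\iS$ satisfies the
  ascending chain condition.
\end{theorem}

\begin{proof}
  The first assertion follows from Lemma~\ref{l:many}. The unital
  norm-closed algebra generated by $\iS$ has the same closed invariant
  subspaces as $\iS$ and admits no independent Cantor set. Apply
  Theorem~\ref{t:main} to it.
\end{proof}

In the following result, the implication from right to left contains
the structure theorem of \cite{RT}.

\begin{theorem}\label{t:chain}
  A unital norm-closed algebra $\iA$ is strictly semi-transitive if and
  only if its invariant local ranges are totally ordered by inclusion.
  In that case every invariant linear subspace is closed, and $\Lat\iA$
  is well ordered by reverse inclusion.
\end{theorem}

\begin{proof}
  If $\iA$ is strictly semi-transitive, then all invariant linear
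  subspaces are comparable. Conversely, if the invariant local ranges
  form a chain, then condition~(\ref{m:PN}) of Theorem~\ref{t:main}
  holds. So every invariant linear subspace is closed, and hence is a
  local range. In particular any two orbits are comparable, which is
  strict semi-transitivity. The well-ordering is
  condition~(\ref{m:fg}).
\end{proof}

Combining these results with Proposition~\ref{p:classical}, we obtain
the following.

\begin{corollary}\label{c:hilbert}
  Let $\iA$ be a unital norm-closed algebra on a Hilbert space or on
  $L_p[0,1]$, $1<p<\infty$, and consider its invariant operator ranges
  of order one.
  \begin{enumerate}
  \item They are all closed if and only if all invariant linear
    subspaces are closed.
  \item They form a chain if and only if $\iA$ is strictly
    semi-transitive.
  \item They are all trivial if and only if $\iA$ is strictly
    transitive.
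  \end{enumerate}
\end{corollary}

We turn to the WOT-closure. Write
$\iA\n=\{A\oplus\dots\oplus A\mid A\in\iA\}\subseteq\iL(X^n)$.

\begin{corollary}\label{c:exact}
  Let $\iA$ satisfy the conditions of Theorem~\ref{t:main}, and let $T$
  lie in its WOT-closure. Then on each finite-dimensional subspace $T$
  coincides with some member of $\iA$.
\end{corollary}

\begin{proof}
  The ascending chain condition passes to finite direct sums of
  modules. Hence Theorem~\ref{t:main} applies to $\iA\n$, and
  $\iA\n\vec x$ is closed for each $\vec x=(x_1,\dots,x_n)$. It is
  therefore weakly closed and contains $(Tx_1,\dots,Tx_n)$.
\end{proof}

In the situation of Theorem~\ref{t:chain}, each non-zero
$Y\in\Lat\iA$ has a largest proper invariant subspace $Y_-$. The
quotient $Y/Y_-$ is a simple $\iA$-module, which we call the
\term{gap} at~$Y$. Let $\Alg\Lat\iA$ be the algebra of all operators
leaving every member of $\Lat\iA$ invariant. The next result extends
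\cite[Theorem~3.7]{RT}, which corresponds to the case of a single gap.

\begin{proposition}\label{p:nest}
  Let $X$ be complex, and let $\iA$ be unital, norm-closed and strictly
  semi-transitive. Then $\iA$ is WOT-dense in $\Alg\Lat\iA$ if and only
  if its gaps are pairwise non-isomorphic as $\iA$-modules.
\end{proposition}

\begin{proof}
  We first recall Schur's Lemma for a gap $G$. Fix $0\neq s\in G$. Each
  $s'\in G$ equals $As$ for some $A\in\iA$ with $\norm A\leq C\norm{s'}$,
  so every module endomorphism $\theta$ of $G$ is bounded. If
  $\lambda\in\sigma(\theta)$, then $\theta-\lambda I$ is not bijective,
  and so it is zero.

  Suppose that the gaps are pairwise non-isomorphic, and let
  $F\neq\{0\}$ be a finite-dimensional subspace. Let $Y$ be the largest
  orbit of a vector in $F$. Choose a basis of $F$ modulo $F\cap Y_-$,
  and repeat the process with $F\cap Y_-$. We obtain a basis
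  $\vec x=(x_1,\dots,x_n)$ of $F$ in which the vectors having a given
  orbit $Y$ are linearly independent modulo $Y_-$. Put $Y_i=\iA x_i$ and
  $M=Y_1\oplus\dots\oplus Y_n$.

  We claim that $\iA\n\vec x=M$. If not, then since $M$ is finitely
  generated, there is a non-zero module map
  $\varphi(v_1,\dots,v_n)=\sum\varphi_i(v_i)$ from $M$ to a simple
  module with $\varphi(\vec x)=0$. Each non-zero $\varphi_i$ has kernel
  $(Y_i)_-$, so it identifies that simple module with the gap at $Y_i$.
  Hence all these $Y_i$ equal one subspace $Y$. By Schur's Lemma we may
  regard each such $\varphi_i$ as a scalar $\lambda_i\neq0$ times the
  quotient map $Y\to Y/Y_-$. Then $\sum\lambda_ix_i\in Y_-$, contrary
  to the choice of the basis. This proves the claim. If
  $T\in\Alg\Lat\iA$, then $(Tx_1,\dots,Tx_n)\in M$, so $T$ agrees on $F$
  with a member of $\iA$. Density follows.

  Conversely, suppose that $\iA$ is dense and that
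  $\psi\colon Y/Y_-\to Y'/Y'_-$ is an isomorphism, where
  $Y'\subsetneq Y$. Pick $x\in Y\setminus Y_-$ and $y\in Y'$ with
  $\psi[x]=[y]$. Pick $f\in X^*$ vanishing on $Y_-$ with $f(x)=1$. The
  operator $u\mapsto f(u)x$ belongs to $\Alg\Lat\iA$, fixes $x$ and
  annihilates $y$. By Corollary~\ref{c:exact} some $A\in\iA$ does the
  same. Then $0=[Ay]=\psi[Ax]=\psi[x]$, a contradiction.
\end{proof}

We finish the section with two examples. The first shows that Banach
ranges cannot be replaced by arbitrary linear subspaces in
Theorem~\ref{t:sets}.

\begin{example}
  Let $Y$ be a dense hyperplane in $X$, and let
  $\iA=\{A\in\iL(X)\mid AY\subseteq Y\}$. This algebra contains $I$ and
  all rank-one operators with range in $Y$, so its non-zero orbits are
  $Y$ and $X$. Thus it is strictly semi-transitive, although $Y$ is
  not closed.
\end{example}

The second shows that local ranges cannot be replaced by operator
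ranges in Theorems~\ref{t:main} and~\ref{t:chain}.

\begin{example}\label{e:lp}
  \emph{For $2<p<\infty$ there is a unital norm-closed algebra on
  $\ell_p$ which has a non-closed invariant linear subspace, but whose
  invariant operator ranges form a chain of three closed subspaces.}

  Put $X_1=\bigl(\sum_n\ell_2^n\bigr)_p$ and $X=X_1\oplus_p\ell_p$. By
  \cite{Pel}, $X$ is isomorphic to $\ell_p$, and hence so is every
  $X^n$. Let $\iC$ consist of those $B\in\iL(\ell_p)$ which leave
  $\ell_2$ invariant and induce a compact operator on $\ell_2$. It is a
  Banach algebra under the norm $\max\{\norm B_p,\norm B_2\}$, where the
  subscript indicates the space on which $B$ acts.

  Let $P_n$ be the projection onto the first $n$ coordinates, and put
  $\theta(B)=\bigoplus_nP_nBP_n\in\iL(X_1)$. For $B,B'\in\iC$ the operator
  \[
    \theta(BB')-\theta(B)\theta(B')=\bigoplus_nP_nB(I-P_n)B'P_n
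  \]
  is compact, since the norms of its blocks tend to zero. Also,
  $\norm{P_nBP_n}_2\to\norm B_2$, and unit vectors taken from distinct
  summands of $X_1$ tend weakly to zero. Therefore
  \begin{equation}\label{eq:ess}
    \norm{\theta(B)+K}\geq\norm B_2
    \qquad\text{for every compact }K\in\iL(X_1).
  \end{equation}
  It follows that the operators
  \[
    \begin{pmatrix}\theta(B)+K&L\\0&B\end{pmatrix},\qquad
    B\in\iC,\quad K\text{ compact},\quad L\in\iL(\ell_p,X_1),
  \]
  form an algebra on $X$. It is norm-closed: by~(\ref{eq:ess}), the
  entries $B$ of a Cauchy sequence converge in $\iC$, and then the
  entries $K$ converge as well. Let $\iA$ be obtained by adjoining~$I$.

  The algebra $\iA$ contains all rank-one operators with range in
  $X_1$. So its non-zero invariant linear subspaces are exactly the
  spaces $X_1\oplus E$ with $E\subseteq\ell_p$ invariant under $\iC$.
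  One of them is $X_1\oplus\ell_2$, which is not closed. In particular,
  $\iA$ is not strictly semi-transitive.

  Suppose now that $X_1\oplus E$ is an invariant operator range and
  $E\neq\{0\}$. Then $E=J(\iN)$ for a closed subspace
  $\iN\subseteq\ell_p$ and a bounded operator $J\colon\iN\to\ell_p$. Give
  $E$ the quotient norm $\norm\cdot_E$. The action $\iC\times E\to E$
  is separately continuous by the Closed Graph Theorem, and hence is
  bounded by some constant $M$. Since $\iC$ contains all finite
  matrices, $E$ contains the unit vectors $e_j$. Finite partial
  permutation matrices have norm one in $\iC$. Hence
  $\norm{e_j}_E\leq M\norm{e_1}_E$ for all $j$, and
  \begin{equation}\label{eq:spread}
    \Bigl\lVert\sum a_je_j\Bigr\rVert_E\leq
    M\Bigl\lVert\sum a_je_{k_j}\Bigr\rVert_E
  \end{equation}
  for all finitely supported $a=(a_j)$ and all $k_1<k_2<\dots$.

  Choose a bounded sequence $(z_j)$ in $\iN$ with $Jz_j=e_j$. A
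  subsequence $(z_{k_j})$ converges weakly to some $z$, and $Jz=0$.
  After subtracting $z$, we may assume that $(z_{k_j})$ is weakly null.
  A gliding hump argument in $\ell_p$ gives a further subsequence with
  $\norm{\sum a_jz_{k_j}}\leq C\norm a_p$. By~(\ref{eq:spread}),
  $\norm a_E\leq MC\norm a_p$ for all finitely supported $a$. Since $E$
  is complete, $E=\ell_p$. Thus the invariant operator ranges are
  $\{0\}$, $X_1$ and~$X$.
\end{example}

\section{Operator ranges and density}\label{sec:density}

In this section $X$ is complex. The algebra $\iA$ is
\term{$n$-transitive} if $\iA\n\vec x$ is dense in $X^n$ for each
linearly independent $n$-tuple $\vec x$. It was proved in
\cite[Theorem~4.2]{RT} that an algebra which is not $n$-transitive
has at least one non-trivial invariant injective operator range of
order~$n$. For transitive algebras we obtain the following.

\begin{theorem}\label{t:density}
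  Let $\iA$ be a transitive algebra on a complex Banach space. If $\iA$
  is not $n$-transitive, then it has continuum many dense invariant
  injective operator ranges of order $n$, none of which contains
  another.
\end{theorem}

An algebra which is $n$-transitive for every $n$ is WOT-dense, so we
have the following consequence.

\begin{corollary}\label{c:density}
  Let $\iA$ be a transitive algebra on a complex Banach space $X$.
  Suppose that its invariant injective operator ranges are totally
  ordered or, more generally, contain no antichain of cardinality
  continuum. Then $\iA$ is WOT-dense in $\iL(X)$.
\end{corollary}

\begin{remark}
  The corollary applies both to transitive strictly semi-transitive
  algebras and to algebras with no non-trivial invariant injective
  operator ranges. It thus contains Theorem~3.7 and Corollary~4.3 of
  \cite{RT}. The cardinality in Theorem~\ref{t:density} is best
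  possible, since a separable space has at most continuum many
  operator ranges. If $X^2$ embeds in $X$, then the ranges have order
  one. We have not been able to decide whether order one can be
  achieved on every Banach space.
\end{remark}

The ranges built in Lemma~\ref{l:many} need not have finite order, so
a different construction is needed. We start from the following
refinement of a lemma of Arveson \cite{Arv}.

\begin{lemma}[{\cite[Theorem~4.6]{RT}}]\label{l:graph}
  Let $n>1$, let $\iA$ be $(n-1)$-transitive, and let $\vec x$ be a
  linearly independent $n$-tuple. If $\overline{\iA\n\vec x}\neq X^n$,
  then each non-zero element of $\overline{\iA\n\vec x}$ is a linearly
  independent $n$-tuple.
\end{lemma}

The main step concerns a single operator. Its proof uses the
factorization argument of Douglas \cite{Dou} and the perfect set
construction of Mycielski \cite{Myc}. We write $\{T\}'$ and $\{T\}''$
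for the commutant and the bicommutant of $T$.

\begin{proposition}\label{p:single}
  Let $T$ be a bounded operator without eigenvalues on a non-zero
  complex Banach space $W$. Then $\{T\}'$ has continuum many pairwise
  incomparable invariant linear subspaces, each of which is either
  closed or the range of a one-to-one operator in $\iL(W)$.
\end{proposition}

\begin{proof}
  The algebra $\iB=\{T\}''$ is commutative, unital and norm-closed, and
  it contains the inverses of its invertible members. The kernel and
  the range of each member of $\iB$ are invariant under $\{T\}'$.

  Suppose first that some $b\in\iB$ has uncountable spectrum. Being
  compact, $\sigma(b)$ then has cardinality continuum. If $b$ has
  continuum many eigenvalues, its eigenspaces form the required family.
  Otherwise there are continuum many $\lambda$ for which $b-\lambda I$
  is one-to-one but not onto. The ranges of any two of these operators
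  are proper subspaces whose sum is $W$, so they are incomparable.

  From now on assume that all members of $\iB$ have countable spectrum.
  Then the invertible elements are dense in $\iB$. Choose
  $\lambda\in\sigma(T)$, and put $Q=T-\lambda I$ and
  $\iI=\overline{Q\iB}$. We claim that
  \begin{equation}\label{eq:notclosed}
    Q\iB\neq\iI.
  \end{equation}
  Since $Q$ is one-to-one, so is the map $b\mapsto Qb$ on $\iB$. If its
  range were closed, this map would be bounded below. Take $\mu_k\to0$
  outside $\sigma(Q)$ and put $b_k=(Q-\mu_kI)^{-1}$. Then
  $\norm{b_k}\to\infty$ and $Qb_k=I+\mu_kb_k$, so
  $\norm{Qb_k}/\norm{b_k}\to0$. This proves~(\ref{eq:notclosed}).

  The set $D=\{Qu\mid u\in\iB\text{ invertible}\}$ is dense in $\iI$.
  It is contained in each of the relatively open sets
  \[
    G_m=\bigl\{g\in\iI\;\big|\;
      \norm{Q-bg}<1/m\text{ for some }b\in\iB\bigr\}.
  \]
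  Every $g\in\bigcap_mG_m$ is one-to-one, because $gw=0$ implies
  $\norm{Qw}\leq\norm w/m$ for all $m$.

  Let $R_m$ be the closure in $\iI\times\iI$ of
  \[
    \bigl\{(gc,g)\;\big|\;g\in\iI,\ c\in\iB,\ \norm c\leq m\bigr\}.
  \]
  We claim that $R_m$ is nowhere dense. Otherwise it contains
  $U\times V$ for non-empty open sets $U,V\subseteq\iI$. Fix
  $g\in V\cap D$. For each $f\in U$ there are $g_k\to g$ and $c_k\in\iB$
  with $\norm{c_k}\leq m$ and $g_kc_k\to f$. It follows that $gc_k\to f$.
  Thus the closure of $\{gc\mid c\in\iB,\ \norm c\leq m\}$ contains $U$,
  and $g\iB=\iI$ by Lemma~\ref{l:open}. But $g\iB=Q\iB$, which
  contradicts~(\ref{eq:notclosed}).

  The non-zero Banach space $\iI$ has no isolated points. We can
  therefore choose non-empty open sets $U_s\subseteq\iI$, indexed by the
  finite $0$--$1$ sequences, as follows. The closures of $U_{s0}$ and
  $U_{s1}$ are disjoint and contained in $U_s$. If $s$ has length
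  $m\geq1$, then $U_s\subseteq G_m$ and $U_s$ has diameter at most $1/m$.
  If $s\neq s'$ both have length $m$, then $U_s\times U_{s'}$ is
  disjoint from $R_m$. At each level this takes only finitely many
  shrinkings, since $G_m$ is open and dense and $R_m$ is closed and
  nowhere dense. The infinite branches determine a Cantor set
  $\Gamma\subseteq\bigcap_mG_m$. As the sets $R_m$ increase, no pair of
  distinct elements of $\Gamma$ lies in any $R_m$.

  Finally, let $f,g\in\Gamma$ satisfy $fW\subseteq gW$. Since $g$ is
  one-to-one, $c=g^{-1}f$ is bounded by the Closed Graph Theorem. For
  $A\in\{T\}'$ we have $gcA=fA=Af=gAc$, so $cA=Ac$. Thus $c\in\iB$ and
  $(f,g)\in R_m$ for some $m$, whence $f=g$. So the ranges $gW$,
  $g\in\Gamma$, form the required family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:density}]
  A range of smaller order also has order $n$, so we may assume that $n$
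  is the least integer for which $\iA$ is not $n$-transitive. Then
  $n\geq2$. By Lemma~\ref{l:graph} there is a non-zero closed
  $\iA\n$-invariant subspace $\iM\subseteq X^n$ whose non-zero elements
  are linearly independent $n$-tuples. Let $P_1,P_2\colon\iM\to X$ be
  the first two coordinate maps. Every non-trivial linear combination of
  them is one-to-one and intertwines $\iA\n$ with $\iA$. Hence the spaces
  \[
    E_\lambda=(P_2-\lambda P_1)\iM,\qquad\lambda\in\mathbb C,
  \]
  are invariant injective operator ranges of order $n$. For
  $\lambda\neq\mu$ we have $E_\lambda+E_\mu=E$, where
  $E=P_1\iM+P_2\iM$. If no $E_\lambda$ equals $E$, then the spaces
  $E_\lambda$ are pairwise incomparable, and we take them as our family.

  Suppose that $E_\mu=E$ for some $\mu$. Then
  $T=(P_2-\mu P_1)^{-1}P_1$ is defined on all of $\iM$. It is bounded by
  the Closed Graph Theorem, and it commutes with the restriction of
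  $\iA\n$ to $\iM$. For every $\lambda\in\mathbb C$ the operator
  \[
    (P_2-\mu P_1)(T-\lambda I)=(1+\lambda\mu)P_1-\lambda P_2
  \]
  is one-to-one, so $T$ has no eigenvalues. Apply
  Proposition~\ref{p:single} with $W=\iM$, and take the images under
  $P_1$ of the subspaces it provides. Since $P_1$ is one-to-one, these
  images are pairwise incomparable invariant injective operator ranges
  of order~$n$.

  In both cases the ranges obtained are non-zero, and so they are dense
  because $\iA$ is transitive.
\end{proof}

\end{document}
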